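\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Enn{\mathbb{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{The Complexity Threshold for Bounded String Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a uniformly recurrent word of linear factor complexity whose prefixes do not have string attractors of bounded size. This settles a question left open in the work of Restivo, Romana, and Sciortino. We also find the exact complexity at which such words begin to exist. If a recurrent word has at most $3n/2+O(1)$ factors of length $n$, then all its factors have attractors of size $O(1)$, and the error term cannot be replaced by any function tending to infinity.

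More generally, for recurrent words of complexity at most $3n/2+g(n)+O(1)$, the worst-case attractor size is $\Theta(g^*(n))$, where $g^*$ counts the iterations of $g$ needed to reach $0$. In particular, complexity $(3/2+\varepsilon)n$ already allows size $\Theta(\log n)$, the largest possible for any word of linear complexity.
\end{abstract}

\section{Introduction}

A \emph{string attractor} of a finite word $W$, as defined by Kempa and Prezza \cite{KP}, is a set of positions such that each nonempty factor of $W$ has an occurrence containing one of them. We write $\gamma(W)$ for the least size of such a set. For instance, the first three positions form an attractor of {\tt banana}. Since this word has three distinct letters, $\gamma({\tt banana})=3$.

For an infinite word $\bx$, the function $n\mapsto\gamma(\bx[0..n-1])$ is called its \emph{attractor profile}. It is natural to ask when the profile is bounded. Let $p(n)$ be the number of length-$n$ factors of $\bx$. An attractor of size $c$ accounts for at most $cn$ such factors, so a bounded profile forces $p(n)=O(n)$. Conversely, $p(n)=O(n)$ implies that the profile is $O(\log n)$ \cite{KNP}.

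The profile is known to be bounded for linearly recurrent words, by a theorem of Schaeffer and Shallit \cite{SS}, and for Sturmian and episturmian words \cite{Dv}. Restivo, Romana, and Sciortino \cite{RRS} showed that neither linear complexity nor uniform recurrence suffices alone; also see Cassaigne et al.~\cite{CGRRSS}. This work left open whether the two conditions together give a bounded profile.

In this paper we show that they do not, and we determine how much complexity a counterexample needs. Call $g:\Enn\to\Enn$ \emph{admissible} if it is nondecreasing and $g(n)\le n/100$ for all $n$. Let $g^*(n)$ be the least $r\geq 0$ such that the $r$-th iterate of $g$ sends $n$ to $0$. The function $g^*$ is nondecreasing, and it is bounded if and only if $g$ is.

\begin{theorem}\label{upper}
There is an absolute constant $K$ with the following property. Let $g$ be admissible, and let $\bx$ be a recurrent word with $p(n)\le \frac32 n+g(n)+O(1)$. Then every factor $W$ of $\bx$ satisfies
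$$\gamma(W)\le K g^*(|W|)+O(1),$$
where the last term does not depend on $W$.
\end{theorem}

\begin{theorem}\label{lower}
For every unbounded admissible $g$ there is a uniformly recurrent binary word $\bx$ such that, for all $n\ge1$,
$$p(n)\le \tfrac32 n+g(n)+1 \qquad\text{and}\qquad \gamma(\bx[0..n-1])\ge \tfrac1{24}\,g^*(n)-2 .$$
\end{theorem}

Rounding a function down and capping it at $n/100$, we obtain the threshold.

\begin{corollary}
Let $f\geq 0$ be nondecreasing. All recurrent words with $p(n)\le\frac32n+f(n)+O(1)$ have a bounded attractor profile if and only if $f$ is bounded. The same holds with ``uniformly recurrent'' in place of ``recurrent''.
\end{corollary}

Here are some further instances, with $0<\alpha<1$ and $0<\varepsilon\le1/100$.
\begin{center}
\begin{tabular}{c|cccc}
$p(n)-3n/2$ at most & $O(1)$ & $\log n$ & $n^\alpha$ & $\varepsilon n$\\
\hline
worst-case profile & $\Theta(1)$ & $\Theta(\log^* n)$ & $\Theta(\log\log n)$ & $\Theta\bigl(\log n/\log(1/\varepsilon)\bigr)$
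\end{tabular}
\end{center}

Several ingredients come from earlier work. The slope $3/2$ is a known threshold for other properties. Ormes and Pavlov \cite{OP} found it for recurrent words that are not uniformly recurrent, and Creutz and Pavlov \cite{CP} described the minimal subshifts below it. Our examples repeat, for longer and longer finite stretches, a construction of the kind used in \cite{OP}. Related examples, with linear complexity and unboundedly many return words, are due to Durand, Leroy, and Richomme \cite{DLR}. Bounding $\gamma$ from below by factors with disjoint occurrences goes back to Mantaci et al.~\cite{Man}. In the upper bound, one position serves many scales at once, an idea that Schaeffer and Shallit \cite{SS} used for linearly recurrent words. Our words need not be linearly recurrent, so we measure scales by return words instead of lengths.

\section{Pivots and blocks}\label{blocks}

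A word is \emph{recurrent} if each of its factors occurs infinitely often, and \emph{uniformly recurrent} if each occurs with bounded gaps. A factor is \emph{right special} if it can be followed by two different letters, \emph{left special} if it can be preceded by two different letters, and \emph{bispecial} if both hold. The \emph{Rauzy graph} of order $n$ has the length-$n$ factors as vertices and the length-$(n+1)$ factors as edges. Put $s(n)=p(n+1)-p(n)$.

We use the following standard facts about a recurrent word that is not periodic \cite{CN}.
\begin{itemize}
\item The Rauzy graphs are strongly connected, and $s(n)\ge1$.
\item $s(n)$ is the sum, over the length-$n$ factors, of the number of right extensions minus one. The same is true for left extensions.
\item If there is no bispecial factor of length $n$, then $s(n+1)=s(n)$.
\end{itemize}

Theorem~\ref{upper} is clear for periodic words, since the positions of the first period of $W$ form an attractor. So until the end of Section~\ref{build} we assume that $\bx$ is recurrent and not periodic, and that
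\begin{equation}\label{hyp}
p(n)\le \tfrac32n+g(n)+C
\end{equation}
for an integer $C\ge1$. In particular, $p(n)\le 7n/4$ for $n\ge 6C$.

A \emph{pivot} is a bispecial factor $w$ with $s(|w|)=1$.

\begin{lemma}\label{exist}
For each $m\ge6C$ there is a pivot $w$ with $m<|w|<24(m+1)$.
\end{lemma}

\begin{proof}
If $s(\ell)\ge2$ for $m<\ell<n$, then $2(n-m-1)\le p(n)\le7n/4$, and so $n\le8(m+1)$. Hence $s(n)=1$ for some $n$ with $m<n\le8(m+1)$.

The Rauzy graph of order $n$ has just one left special vertex and one right special vertex. Take a shortest path from the former to the latter. Along this path every forward step and every backward step is forced. So it spells a bispecial factor, of length less than $n+p(n)\le 3n$. The shortest bispecial factor of length at least $n$ is then a pivot, because $s$ does not change before that length.
\end{proof}

Let $w$ be a pivot. The Rauzy graph of order $|w|$ consists of two cycles that meet only at $w$. The words $u$ and $v$ read along these cycles are the \emph{return words} of $w$.

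Put a \emph{boundary} in $\bx$ at the right end of each occurrence of $w$. The segments between consecutive boundaries are the \emph{blocks}. Each block is a copy of $u$ or of $v$, and we \emph{label} it $a$ or $b$ accordingly. The shape of the graph gives three properties:
\begin{itemize}
\item[(P1)] $|u|+|v|=p(|w|+1)>|w|+1$.
\item[(P2)] The words $u$ and $v$ begin with different letters.
\item[(P3)] The letter just before an occurrence of $w$ determines, and is determined by, the label of the block that ends where this occurrence ends.
\end{itemize}
The sequence of labels is recurrent and not periodic. It therefore contains $ab$, $ba$, and at least one of $aa$ and $bb$. We call $w$ \emph{strong} if both $aa$ and $bb$ occur, and \emph{neutral} otherwise.

\begin{lemma}\label{neutral}
Suppose that $bb$ does not occur, and let $k\ge1$ be least such that $ba^kb$ occurs. Then $wu^k$ is a pivot with return words $u$ and $vu^k$. Two consecutive blocks $vu^k$ occur for this pivot.
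\end{lemma}

\begin{proof}
A right special factor longer than $w$ ends with $w$. It cannot end at a boundary following a block $v$, since the next block would be forced. By (P3), the only possible right special factor of length $|wu|$ is thus $wu$.

Since $aa$, $ab$, and $ba$ all occur, $wu$ is bispecial, and it has exactly two right extensions. So $wu$ is a pivot. Its occurrences end exactly at the ends of the blocks $u$, so its return words are $u$ and $vu$. Its label sequence is obtained, apart from an initial segment, by deleting one $a$ after each $b$. Apply this argument $k$ times.
\end{proof}

We now choose pivots $w_0,w_1,\ldots$ of increasing length, starting with $|w_0|\ge6C$.
\begin{itemize}
\item If $w_j$ is strong, then $w_{j+1}$ is the shortest pivot longer than $w_j$.
\item If $w_j$ is neutral, then $w_{j+1}$ is the pivot given by Lemma~\ref{neutral}, after exchanging $a$ and $b$ if necessary.
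\end{itemize}
We call the passage from $w_j$ to $w_{j+1}$ \emph{step $j$}, and we say that it is strong or neutral according as $w_j$ is. The boundaries and blocks of $w_j$ have \emph{level $j$}. Put $S_j=p(|w_j|+1)$, the total length of the two return words.

Since $w_j$ is the only right special factor of its length, it is a suffix of $w_{j+1}$. So every boundary of level $j+1$ is a boundary of level $j$. A block of level $j+1$ with label $e$ is therefore divided into blocks of level $j$. Their labels form a word $\sigma_j(e)$ that depends only on $e$. A \emph{run} is a maximal sequence of consecutive equal labels.

\begin{lemma}\label{nest}
\leavevmode
\begin{itemize}
\item[(a)] The words $\sigma_j(a)$ and $\sigma_j(b)$ begin with different labels and end with the same label.
\item[(b)] Each of them has at most $R:=169$ runs.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from (P2) at level $j+1$ and (P3) at level $j$, because $w_{j+1}$ is longer than $w_j$.

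For a neutral step there are at most two runs. For a strong step, Lemma~\ref{exist} and (P1) give $S_{j+1}\le42(|w_j|+1)\le42S_j$. The longer return word of level $j$ has length at least $S_j/2$. So its label occurs at most $84$ times in $\sigma_j(e)$, and there are at most $169$ runs.
\end{proof}

\section{Return words that survive}

We say that a word \emph{survives} step $j$ if it is a return word of both $w_j$ and $w_{j+1}$. The next lemma is where the slope $3/2$ enters.

\begin{lemma}\label{survive}
Let $n\geq 1$. Among the steps $j$ with $S_j\le2n$, no word survives $4g^*(n)+8$ consecutive ones.
\end{lemma}

\begin{proof}
Suppose that $u$ survives a sequence of consecutive such steps. Give it the label $a$ throughout, and let $v_j$ be the other return word of level $j$. For each of these steps $\sigma_j(a)=a$. By Lemma~\ref{nest}(a), the word $\sigma_j(b)$ begins with $b$ and ends with $a$. Hence $|v_j|>|u|$ at every step of the sequence except possibly the first.

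By the last assertion of Lemma~\ref{neutral}, two consecutive neutral steps have different survivors. So if the sequence contains $q$ strong steps, its length is at most $2q+1$. It remains to bound $q$.

Consider a strong step $i$ of the sequence, and let $|w_i|<\ell\le|w_i|+|v_i|$. There are two right special factors of length $\ell$. One is a suffix of $w_iv_i$, which is right special because $ba$ and $bb$ occur. The other is a suffix of $w_M$ for large $M$, and every occurrence of it ends with the same level-$i$ label as $w_{i+1}$ does, namely $a$. The two are distinct by (P3). Thus
\begin{equation}\label{two}
s(\ell)\ge2\qquad\text{for } |w_i|<\ell\le|w_i|+|v_i|.
\end{equation}

Put $E_i=p(|w_i|+1)-(|w_i|+1)$ and
$$n_i=|w_i|+|v_i|+1=S_i+|v_i|-E_i .$$
By \eqref{two} we have $p(n_i)\ge S_i+2|v_i|$. Since $S_i=|u|+|v_i|$, inequality \eqref{hyp} gives
\begin{equation}\label{key}
g(n_i)+C\ \ge\ S_i+2|v_i|-\tfrac32\bigl(S_i+|v_i|-E_i\bigr)\ =\ \frac{3E_i-|u|}{2}.
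\end{equation}

Now let $i<i'$ be two strong steps of the sequence, with $|v_i|>|u|$. Since $s(|w_{i'}|)=1$, all the lengths in \eqref{two} are smaller than $|w_{i'}|$. Each of them increases the nondecreasing function $p(\ell)-\ell$, so $E_{i'}\ge|v_i|$. Applying \eqref{key} to $i'$ gives $|v_i|\le g(n_{i'})+C$. Also $6C<n_i<3|v_i|$, and hence
$$n_i<6g(n_{i'}).$$
If $i''>i'$ is a third strong step of the sequence, then
$$n_i<\frac{6n_{i'}}{100}<\frac{36}{100}\,g(n_{i''}),$$
and so $g^*(n_{i''})\ge g^*(n_i)+1$.

This applies to every strong step $i$ of the sequence other than the first. All the numbers $n_i$ lie between $1$ and $2S_i\le4n$, and $g(4n)\le n$. It follows that $\lfloor q/2\rfloor\le g^*(4n)\le g^*(n)+1$. Therefore $2q+1\le4g^*(n)+7$.
\end{proof}

Once no return word survives, each block contains all the local configurations of a lower level.

\begin{lemma}\label{pairs}
Suppose that no word survives $h$ consecutive steps among the steps $0,\ldots,J-1$, and let $j+2h+1\le J$. Let $z$ be a word of length $2$ occurring in the label sequence of level $j$. Then every block of level $j+2h+1$ contains two consecutive blocks of level $j$ labelled $z$.
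\end{lemma}

\begin{proof}
We first show that if $i+h\le J$, then every block of level $i+h$ contains both labels of level $i$. Otherwise some return word of $w_{i+h}$ is a power $u^m$ of a return word $u$ of $w_i$. Since $w_{i+h}u^m$ ends with $w_{i+h}$, the word $w_{i+h}$ is a suffix of a large power of $u$. So are its suffixes $w_r$, for $i\le r\le i+h$.

Hence $w_ru$ is a factor of $\bx$ that ends with $w_r$. No boundary of level $r$ falls strictly inside this $u$, since none of level $i$ does. So $u$ is a return word of each $w_r$, and it survives $h$ consecutive steps, a contradiction.

A block $B$ of level $j+2h+1$ thus contains at least two blocks of level $j+h+1$. The second of them contains both labels of level $j+1$. So both labels occur among the level-$(j+1)$ blocks of $B$ other than the first.

The word $z$ either occurs in some $\sigma_j(e)$ or straddles a boundary of level $j+1$. In the latter case, Lemma~\ref{nest}(a) shows that it straddles every such boundary that is followed by a certain label $e$. In both cases $z$ occurs in $B$.
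\end{proof}

\section{Building the attractor}\label{build}

We need one observation about repetitions. Fix a level $j$ and an interval $V$ of positions of $\bx$. Group the level-$j$ blocks contained in $V$ into runs. Call the first, second, and last block of each run \emph{key blocks} of $V$.

\begin{lemma}\label{shift}
If an occurrence of a word lies in $V$ and contains a block of level $j$, then some occurrence of the same word lies in $V$ and contains a key block.
\end{lemma}

\begin{proof}
Suppose that the given occurrence contains no key block. Then the blocks it contains belong to one run, and are neither first nor last in it. So the whole occurrence lies inside that run. Shift it to the left by a multiple of the block length, until the first block it contains is the second block of the run.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $n=|W|\geq 1$, and let $J$ be least such that $S_J>2n$. Fix an occurrence of $W$ to the right of the first boundary of level $J$, and identify $W$ with this interval. By Lemma~\ref{survive}, the hypothesis of Lemma~\ref{pairs} holds with $h=4g^*(n)+8$. Put $D=2h+2$.

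The \emph{depth} of a subinterval of $W$ is the largest $j\le J$ such that it contains a block of level $j$, or $-1$ if there is no such $j$. Let $t$ be the depth of $W$. We choose positions in $W$ so that the word read on any subinterval has an occurrence in $W$ containing a chosen position.

For $-1\le j<J$, consider the blocks of level $j+1$ that meet $W$. A \emph{$j$-window} is the intersection of $W$ with two consecutive ones, or $W$ itself if there is only one. Every subinterval of depth $j$ lies in a $j$-window.

All $j$-windows except possibly the first and last are \emph{full}, that is, they consist of two whole blocks. Full windows with the same two labels are copies of each other, including their division into level-$j$ blocks. So at most six windows represent all the $j$-windows. By Lemma~\ref{nest}(b), for $j\ge0$ each window has at most $6R$ key blocks of level $j$.

\medskip
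\emph{Depth $-1$.} Choose all positions of the six representative windows. There are at most $12S_0$ of them.

\medskip
\emph{Depths $j\geq 0$ with $t-D<j\le t$.} If $j<J$, choose one position in each key block of each representative window. By Lemma~\ref{shift}, these at most $36R$ positions handle depth $j$.

If $j=J$, the longer return word of level $J$ is longer than $W$. So the level-$J$ blocks contained in $W$ form a single run, and three positions suffice by Lemma~\ref{shift}. These depths use at most $36RD$ positions in all.

\medskip
\emph{Depths $j$ with $0\le j\le t-D$.} A \emph{demand} of level $j$ consists of a word $z$ of length $2$ occurring in the label sequence of level $j+1$, together with one of the key blocks of a pair of blocks labelled $z$. There are at most $24R$ demands of level $j$; number them. A position \emph{meets} the demand if it lies in the specified key block of some full $j$-window labelled $z$.

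A subinterval of depth $j$ lies in two consecutive blocks of level $j+1$ of $\bx$. Its word therefore occurs in every full window with the same labels, where it again contains a block of level $j$. By Lemma~\ref{shift}, it suffices to meet all the demands.

Fix $r$ modulo $D$ and an index $i\le24R$. We find a single position that meets the $i$-th demand of every level $j\equiv r \pmod D$ in the range. Treat these levels in decreasing order. Before treating level $j$, we hold a block of level $j+D$ inside $W$. Initially such a block exists because $j+D\le t$.

By Lemma~\ref{pairs}, the block we hold contains a full $j$-window with the labels required by the $i$-th demand. Pass to the specified key block of that window. If there is no $i$-th demand, pass to any level-$j$ block inside the block we hold. We now hold a block of level $j$ and can treat level $j-D$.

The blocks obtained are nested, so any position of the last one meets all these demands. Thus $24RD$ positions handle all the remaining depths.

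\medskip
Altogether,
$$\gamma(W)\le 60RD+12S_0=60R\,\bigl(8g^*(n)+18\bigr)+12S_0 . \qedhere$$
\end{proof}

\section{A matching lower bound}

We now prove Theorem~\ref{lower}, by letting return words survive for a long time. This section does not depend on the previous ones, although the notation is parallel.

Let $c_0=0$, let $c_j=\lfloor\log_2j\rfloor\bmod2$ for $j\ge1$, and let $d_j=1-c_j$. Define morphisms of $\{0,1\}^*$ by
$$\sigma_j(c_j)=c_jc_jd_j^{\,k_j},\qquad \sigma_j(d_j)=d_j,\qquad \varphi_j=\sigma_0\sigma_1\cdots\sigma_{j-1},$$
where the integers $k_j\ge1$ are chosen below. Let $w_0$ be the empty word, and put
$$w_{j+1}=w_j\,\varphi_j(d_j)^{k_j},\qquad S_j=|\varphi_j(01)|,\qquad t_j=|\varphi_j(c_j)|,\qquad T_j=t_0+\cdots+t_{j-1}.$$
An immediate induction gives
\begin{equation}\label{lengths}
S_j=|w_j|+T_j+2,\qquad\text{and hence}\qquad T_{j+1}\le2S_j .
\end{equation}
We choose $k_j$ to be the least positive integer for which
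\begin{equation}\label{choice}
g(|w_{j+1}|)\ge3S_j .
\end{equation}
This is possible because $g$ is unbounded and $S_j$ does not depend on $k_j$.

Each $\sigma_j$ preserves first letters, so the infinite words $\by_j=\lim_{m}\sigma_j\cdots\sigma_m(0)$ exist. Put $\bx=\by_0$. Then $\bx=\varphi_j(\by_j)$ for all $j$. We call the images of the letters of $\by_j$ the blocks of level $j$.

Each letter equals $c_j$ for infinitely many $j$. So every prefix $\varphi_j(0)$ of $\bx$ occurs in both $\varphi_m(0)$ and $\varphi_m(1)$ when $m$ is large. Hence $\bx$ is uniformly recurrent, and the same argument applies to each $\by_j$.

Define $\tau_j(c_j)=d_j^{\,k_j}c_jc_j$ and $\tau_j(d_j)=d_j$. For every word $z$ we have
\begin{equation}\label{conj}
d_j^{\,k_j}\sigma_j(z)=\tau_j(z)\,d_j^{\,k_j},\qquad\text{and so}\qquad w_j\varphi_j(z)=\tau_0\cdots\tau_{j-1}(z)\,w_j .
\end{equation}
In particular $w_j\varphi_j(z)$ ends with $w_j$, and $w_j$ is a suffix of $w_{j+1}$. We also use the following feature of $\by_j=\sigma_j(\by_{j+1})$.
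\begin{itemize}
\item[($*$)] Every run of $c_j$ has length $2$ and is followed by $d_j^{\,k_j}$. Every occurrence of $d_j^{\,k_j}$ ends where the image of a letter of $\by_{j+1}$ ends.
\end{itemize}

\begin{lemma}\label{complexity}
We have $p(n)\le\frac32n+g(n)+1$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Drop the index $j$ from $c,d,k,\sigma,\tau$. We claim that a right special factor $z\ne c$ of $\by_j$ is a suffix of $d^k\sigma(z')$, for some right special factor $z'$ of $\by_{j+1}$, possibly empty.

This is clear if $z$ is a suffix of $d^k$. By ($*$), the letter following $dc$, $cc$, or $cd^i$ with $0<i<k$ is forced. So we may assume that $z$ ends with $d^k$. By ($*$) again, there are factors $Z_00$ and $Z_11$ of $\by_{j+1}$, with $|Z_0|=|Z_1|>|z|$, such that $z$ is a suffix of both $\sigma(Z_0)$ and $\sigma(Z_1)$.

The longest common suffix $z'$ of $Z_0$ and $Z_1$ is right special. The words $\tau(0)$ and $\tau(1)$ end with different letters. So the longest common suffix of $\tau(Z_0)d^k$ and $\tau(Z_1)d^k$ is $\tau(z')d^k$. The claim follows from \eqref{conj}.

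By induction on $j$, every right special factor of $\bx$ is a suffix of $w_i\varphi_i(c_i)$ for some $i<j$, or a suffix of $w_j\varphi_j(z')$ for some right special factor $z'$ of $\by_j$. For a given length $\ell$, take $j$ with $|w_j|\ge\ell$. A right special factor of length $\ell$ is then either the suffix of $w_j$ of that length, or a suffix of $w_i\varphi_i(c_i)$ with $\ell>|w_i|$. As the alphabet is binary,
$$s(\ell)\le1+\#\{\,i : |w_i|<\ell\le|w_i|+t_i\,\}.$$

Now let $|w_j|<n\le|w_{j+1}|$. Sum over $0\le\ell<n$, bound a minimum by an average, and use $t_j\le S_j-1=|w_j|+T_j+1$. This gives
$$p(n)\le n+1+T_j+\min(t_j,\ n-1-|w_j|)\le n+1+T_j+\frac{n+T_j}{2}.$$
Finally, $T_0=0$, and for $j\ge1$ we have $\frac32T_j\le3S_{j-1}\le g(n)$ by \eqref{lengths} and \eqref{choice}.
\end{proof}

\begin{lemma}\label{gaps}
Let $m$ be a power of $2$. Every factor $W$ of $\bx$ that contains $\varphi_{2m}(c_m)$ has $\gamma(W)\ge(m-2)/2$.
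\end{lemma}

\begin{proof}
We first show that every occurrence of $w_j\varphi_j(z)$ in $\bx$ comes from an occurrence of $z$ in $\by_j$. Since $\varphi_j(0)$ and $\varphi_j(1)$ begin with different letters, it suffices to show that every occurrence of $w_j$ ends where a block of level $j$ begins. This is trivial for $j=0$. If it holds for $j$, then an occurrence of $w_{j+1}$ comes from an occurrence of $d_j^{\,k_j}$ in $\by_j$, and ($*$) gives the statement for $j+1$.

The letters $c=c_j$ and $d=d_j$ are constant for $m\le j<2m$. Put $B_j=\sigma_m\cdots\sigma_{j-1}(c)$, so that
$$B_m=c,\qquad B_{j+1}=B_jB_jd^{k_j}\quad(m\le j<2m).$$
Then $B_{j+1}$ ends with $cd^{\kappa_j}$, where $\kappa_j=k_m+\cdots+k_j$.

For $m+1\le j\le2m-2$, the word $B_{j+2}$ contains $cd^{\kappa_j}c$, at a place preceded by both letters. Since $|w_m|<S_m$, identity \eqref{conj} shows that
$$f_j=w_m\,\varphi_m(cd^{\kappa_j}c)$$
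is a factor of $\varphi_m(B_{j+2})=\varphi_{j+2}(c)$. This word is a prefix of $\varphi_{2m}(c)$, so all $m-2$ words $f_j$ occur in $W$.

Each occurrence of $f_j$ in $\bx$ comes from a run of $d$ in $\by_m$ of length exactly $\kappa_j$. The occurrence ends with the block of the first $c$ after this run. The runs of $c$ have length $2$ and $|w_m|<S_m$. So the occurrence begins no earlier than the last block of the preceding run of $d$, if there is one.

Occurrences coming from nonconsecutive runs of $d$ are therefore disjoint. The numbers $\kappa_j$ are distinct, so a single position lies in occurrences of at most two of the words $f_j$. The bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
It remains to estimate the profile. Every $\by_j$ begins with $001$. This is immediate if $c_j=0$, and if $c_j=1$ it is inherited from $\by_{j+1}$. So the prefix of $\bx$ of length $2S_j$ contains $\varphi_j(0)$ and $\varphi_j(1)$. Hence it contains $\varphi_i(0)$ and $\varphi_i(1)$ for all $i\le j$.

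For $j\ge2$, apply Lemma~\ref{gaps} with $2m\le j<4m$. We get
\begin{equation}\label{level}
\gamma(\bx[0..n-1])\ge j/8-1\qquad\text{for all } n\ge2S_j .
\end{equation}
This also holds trivially for $j<2$.

Next we compare $j$ with $g^*$. Put $N=|w_{j+1}|-|\varphi_j(d_j)|$. Then $g(N)<3S_j$: this follows from the minimality of $k_j$ if $k_j>1$, and from $N=|w_j|<S_j$ if $k_j=1$. By \eqref{choice} we have $|w_{j+1}|\ge300S_j$, so \eqref{lengths} gives $S_{j+1}\le N+4S_j\le2N$. Thus
$$g(2S_{j+1})\le N,\qquad g(N)<3S_j,\qquad g(3S_j)\le2S_j,$$
and so $g^*(2S_{j+1})\le g^*(2S_j)+3$.

Since $g^*(2S_0)=g^*(4)=1$, we have $g^*(n)\le3j+4$ whenever $2S_j\le n<2S_{j+1}$. Combining this with \eqref{level} gives $\gamma(\bx[0..n-1])\ge g^*(n)/24-2$ for $n\ge4$. For $n<4$ the bound is trivial.
\end{proof}

\section{Words that are not recurrent}

We end by noting that Theorem~\ref{upper} needs recurrence. Without it, a sparse word of the kind considered in \cite{Man} brings the slope down from $3/2$ to $1$.

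\begin{proposition}
For every unbounded admissible $g$ there is a binary word with $p(n)\le n+g(n)+1$ whose attractor profile tends to infinity.
\end{proposition}

\begin{proof}
Take $\bx=10^{n_1}10^{n_2}1\cdots$. Let $P_j$ be the position of the $1$ that precedes the $j$-th run of zeros, which depends only on $n_1,\ldots,n_{j-1}$. Choose $n_j>n_{j-1}$ with $g(n_j)>P_j$.

At most $n+1$ factors of length $n$ contain fewer than two $1$'s. Any other factor of length $n$ starts at a position at most $P_j$, where $j$ is largest with $n_j<n$. So there are at most $g(n)$ of these.

Each word $10^{n_j}1$ occurs exactly once, and the occurrences for even $j$ are pairwise disjoint. Each of them needs its own position in an attractor.
\end{proof}

\end{document}
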